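\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Regular representations in Bergman spaces]{Regular representations of Lie groups in Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Lie group $G$ act freely, properly and cocompactly on a strongly pseudoconvex manifold $M$. We determine the representation of $G$ in the Bergman space of $M$ when $G$ is unimodular, when $M$ is a Grauert tube, and when some boundary orbit is complex-tangential. In each case it is the regular representation if $\dim G=\dim_{\mathbb C}M$, and an infinite multiple of it otherwise. In particular, every Lie group acts faithfully in the Bergman space of each of its Grauert tubes.
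\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second countable Lie group of dimension $d$, acting from the right, freely and properly, by biholomorphisms of a complex manifold $\widetilde M$ of dimension $n$. A \emph{strongly pseudoconvex $G$-manifold} is an invariant open set $M\subset\widetilde M$ with nonempty, smooth, strongly pseudoconvex boundary $bM$, such that $\bar M/G$ is compact and connected. The basic examples are the \emph{Grauert tubes}
\[M_\epsilon=\{\varphi<\epsilon\}\]
of \cite{HHK}. Here $\varphi\ge0$ is an invariant strictly plurisubharmonic function on a complexification of $G$, vanishing on $G$.

The Bergman space $L^2\mathcal O(M)$ consists of the holomorphic functions that are square-integrable for an invariant volume form, smooth on $\bar M$. It carries the strongly continuous unitary representation $(\cR_th)(z)=h(zt)$.

For discrete $G$, this space has infinite von Neumann dimension $\dim_G$ by work of Gromov, Henkin and Shubin \cite{GHS}; see also \cite{Br}. Perez \cite{P2} obtained the same conclusion for unimodular $G$ under a condition on convolutions of Levi polynomials, called amenability, and asked whether that condition is needed. Della Sala and Perez \cite{DP1} deduced that a unimodular group acts with compact kernel in the Bergman space of a suitable tube. In \cite{DP2} they proved that $\dim_GL^2\mathcal O(M)=\infty$ and that $\ker\cR$ is compact, provided that $G$ is unimodular \emph{and} that some boundary orbit is \emph{complex-tangential}: $T_p(pG)\subset T^c_p(bM)$ for some $p\in bM$.

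We show that either of these two hypotheses suffices by itself, that tubes require neither, and that the representation can be identified exactly.

\begin{theorem}\label{main}
Let $M$ be a strongly pseudoconvex $G$-manifold, and assume at least one of the following:
\begin{enumerate}
\item[(a)] $G$ is unimodular;
\item[(b)] $M$ carries a smooth, invariant, strictly plurisubharmonic function;
\item[(c)] some orbit in $bM$ is complex-tangential.
\end{enumerate}
Then $d\le n$, and as unitary representations of $G$,
\[L^2\mathcal O(M)\cong\begin{cases}L^2(G)&\text{if }d=n,\\ L^2(G)\otimes\ell^2&\text{if }d<n.\end{cases}\]
In particular, $\cR$ is faithful.
\end{theorem}

\begin{corollary}\label{tubes}
Let $G$ be any Lie group of positive dimension and $M_\epsilon$ any Grauert tube of $G$. The restriction map $L^2\mathcal O(M_\epsilon)\to L^2(G)$ is bounded, injective and has dense range. Its polar part is a unitary equivalence between $\cR$ and the regular representation.
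\end{corollary}

\begin{corollary}\label{unim}
If $G$ is unimodular, then $\dim_GL^2\mathcal O(M)=\infty$ for every strongly pseudoconvex $G$-manifold $M$. A complex-tangential orbit exists in $bM$ if and only if $d<n$.
\end{corollary}

\begin{rem}
Some hypothesis is necessary in Theorem \ref{main}, since \cite{GHS} gives a nonunimodular example with $L^2\mathcal O(M)=\{0\}$; see Section \ref{examples}. Freeness is also needed, as the rotations of a disc show. For compact groups, Corollary \ref{tubes} is classical, {\it cf.}\ \cite{Ha}. On sufficiently thin tubes, Nelson's analytic vectors \cite{N} are another source of square-integrable holomorphic functions; no smallness is used here.
\end{rem}

The proof consists in constructing invariant plurisubharmonic functions. Under (c), we find invariant holomorphic vector fields and use their flows to carry strict plurisubharmonicity inward from the boundary, an idea due to Hirschowitz \cite{Hi}. Under (a), we combine a version of the $G$-Fredholm theorem of \cite{GHS,P1} with peak functions like those in \cite{Ho}. We then show that, when $d>0$, freeness rules out exceptional analytic sets. Once the plurisubharmonic function is available, the weighted approximation method of Berndtsson \cite{Be} shows that restriction to a suitable orbit has dense range. Taking the polar part of a restriction map is the restriction principle of \'Olafsson and \O rsted \cite{OO}.

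\section{Preliminaries}

\subsection{Conventions}\label{conv}
Write $\B=L^2\mathcal O(M)$. An invariant set is \emph{cocompact} if its quotient is compact. We fix an invariant Hermitian metric with volume form $dV$, and a left Haar measure $dt$ on $G$. The regular representation $L^2(G)$ is formed with right translations and a right Haar measure. Since $M/G$ is connected, $G$ permutes the components of $M$ transitively. Thus an invariant holomorphic section which is not identically zero is nonzero on a dense set.

Two facts about unitary representations will be used. The polar part of a bounded intertwining operator $A$ is an equivalence $(\ker A)^\perp\cong\overline{\operatorname{im}A}$. Two representations, each equivalent to a subrepresentation of the other, are equivalent (the Schr\"oder--Bernstein theorem). Note also that $\B\subset L^2(M)\cong L^2(G)\otimes\ell^2$.

Let $\rho$ be an invariant defining function of $M$. After replacing it by $e^{\lambda\rho}-1$ and shrinking $\widetilde M$, we can fix $a>0$ such that $\{\rho\le a\}$ is cocompact, and $\rho$ is strictly plurisubharmonic without critical points on $\{-4a\le\rho\le a\}$. Let $\mathcal P$ be the cone of smooth invariant plurisubharmonic functions on $\bar M$ that equal a positive multiple of $\rho$ on $\{\rho\ge-a\}$. Its elements are negative in $M$, by cocompactness and the maximum principle.

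\begin{lemma}\label{patch}
Let $\phi$ be smooth, invariant and plurisubharmonic on $\{\rho<-a/2\}$. Then some $\psi\in\mathcal P$ is strictly plurisubharmonic at every point where $\phi$ is.
\end{lemma}
\begin{proof}
For large $\lambda$, the function $\lambda(\rho+2a)$ exceeds $\phi+1$ near $\{\rho=-a\}$ and is less than $\phi-1$ near $\{\rho=-3a\}$. Take the regularized maximum \cite[I.5.18]{D} of $\phi$ and $\lambda(\rho+2a)$ between these levels. Extend it by $\phi$ inward and by $\lambda(\rho+2a)$ outward, and subtract $2a\lambda$.
\end{proof}

\subsection{Grauert tubes}
Tubes exist for every $G$ with $d>0$. Let $\iota$ be the local inclusion of $G$ in a complex Lie group with Lie algebra $\mathfrak g\otimes\mathbb C$, and let $B\subset\mathfrak g$ be a small ball. The maps $(\Theta,t)\mapsto\exp(i\Theta)\iota(tt_0^{-1})$, for $t$ near $t_0$, are charts on $B\times G$ that differ by right translations. They define an invariant complex structure, and $\varphi=|\Theta|^2$ is strictly plurisubharmonic near $\{0\}\times G$. For small $\epsilon$ we obtain $M_\epsilon\cong B^d\times G$.

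In Corollary \ref{tubes} we allow any complexification, any $\varphi$ and any $\epsilon$, as long as $M_\epsilon$ is a strongly pseudoconvex $G$-manifold and $\varphi$ is strictly plurisubharmonic on $\bar M_\epsilon$.

\subsection{Invariant Levi polynomials}
Each $\xi\in\mathfrak g$ generates a real vector field $\xi=Z_\xi+\bar Z_\xi$, with $Z_\xi$ holomorphic. A point $q$ is \emph{stationary} for a real invariant function $\phi$ if $Z_\xi\phi(q)=0$ for all $\xi$. A point of $bM$ is stationary for $\rho$ exactly when its orbit is complex-tangential.

\begin{lemma}\label{levi}
Let $\phi$ be smooth, invariant and strictly plurisubharmonic near a stationary point $q$.
\begin{enumerate}
\item The orbit $qG$ is totally real. Hence $d\le n$, and $d<n$ if $d\phi(q)\ne0$.
\item On an invariant neighborhood of $qG$ there is an invariant holomorphic function $f$ with $f=0$ on $qG$ and $2\R f<\phi-\phi(q)$ off $qG$.
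\item If $d<n$, there are stationary points $q'$ arbitrarily near $q$ with $\phi(q')>\phi(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the Levi form of $\phi$ at $q$. Invariance gives $\bar Z_\eta\phi=-Z_\eta\phi$, so
\[L(Z_\xi,Z_\eta)-L(Z_\eta,Z_\xi)=-[Z_\xi,Z_\eta]\phi(q)=0.\]
Thus $L(Z_\xi,Z_\eta)$ is a real symmetric form on $\mathfrak g$, and it is positive definite because the action is free. Its Hermitian extension to $\mathfrak g\otimes\mathbb C$ is then positive definite. So for a basis $(\xi_j)$ of $\mathfrak g$, the vectors $Z_j=Z_{\xi_j}$ are independent over $\mathbb C$ at $q$. This gives (1).

By the holomorphic Frobenius theorem, there are coordinates $(\zeta,w)\in\mathbb C^d\times\mathbb C^{n-d}$ centered at $q$ in which the $Z_j$ have no $w$-components. Linear changes arrange that $Z_j(q)=\partial/\partial\zeta_j$ and $\phi_{w_l\bar\zeta_j}(q)=0$. We have $\phi_{\zeta_j}(q)=0$, so differentiating $Z_j\phi+\bar Z_j\phi=0$ in $w_l$ gives $\phi_{w_l\zeta_j}(q)=0$.

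Let $H$ be the quadratic Taylor term of $\phi(\zeta,0)$. It vanishes on $\mathbb R^d=T_q(qG)$, since $\phi$ is constant on the orbit. As $H(y)+H(iy)=2L(y,y)$, it is positive definite on $i\mathbb R^d$. If $f(w)$ is the Levi polynomial of $\phi(0,\cdot)$ at $0$, then on the slice $\{\zeta=iy\}$,
\[\phi-\phi(q)-2\R f(w)=H(iy)+L(w,w)+O(|y|^3+|w|^3).\]
The right side is positive near, but not at, the origin. Extend $f$ invariantly from a small piece of the slice. Near that piece the extension equals $f(w)$, because $w$ is constant on local orbits. It is therefore holomorphic, and (2) follows.

The stationary points are given by the $d$ real equations $\I Z_j\phi=0$. Their Jacobian in $y$ at $q$ is a nonzero multiple of the matrix of $H(iy)$. So the slice contains a stationary point $(iy(w),w)$, depending continuously on small $w$. If $d<n$, there are arbitrarily small $w\ne0$ with $\R f(w)\ge0$, and (3) follows from (2).
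\end{proof}

\subsection{Solving the Cauchy--Riemann equation}
Let $F$ be an equivariant holomorphic vector bundle on $\widetilde M$ with an invariant metric. Each point of $\bar M$ has a neighborhood $U$ such that $U\cap M\subset D\subset M$, where $D$ is a smoothly bounded strongly pseudoconvex domain, relatively compact in a chart over which $F$ is trivial. By Kohn's estimates \cite{FK}, there is a compact operator $S_D:L^2_{0,1}(D)\to L^2(D)$ with $\dbar S_Dg=g$ whenever $\dbar g=0$.

By cocompactness, we can choose finitely many such pairs $(U_j,D_j)$, and nonnegative $\chi_j\in C_c^\infty(U_j\cap\bar M)$, so that $\chi=\sum\chi_j$ satisfies
\[\int_G\chi_t\,dt=1\ \text{ on }\bar M,\qquad\text{where }\chi_t(z)=\chi(zt).\]
Put $Sg=\sum\chi_jS_{D_j}g$ and $S'g=\sum(S_{D_j}g)\,\dbar\chi_j$. These operators are compact. They depend only on the restriction of $g$ to a fixed compact subset of $\bar M$, their values are supported in that set, and
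\begin{equation}\label{hom}\dbar Sg=\chi g+S'g\qquad\text{if }\dbar g=0.\end{equation}

For a smooth volume form $\nu$, put $\Ric\nu=-\ddb\log(\nu/d\lambda)$, where $d\lambda$ is Lebesgue measure in holomorphic coordinates. We use the H\"ormander--Demailly theorem \cite[VIII.6.1]{D}, applied to the anticanonical bundle, in the following form. \emph{On a manifold admitting a complete K\"ahler metric, if $\Ric\nu>0$ and $g$ is a smooth, compactly supported, $\dbar$-closed $(0,1)$-form, then $\dbar v=g$ has a solution with}
\begin{equation}\label{HD}\int|v|^2\,\nu\le\int|g|^2_{\Ric\nu}\,\nu.\end{equation}

Finally, let $Y\subset M$ be a cocompact real submanifold of dimension $m$, and let $Y_r$ be its $r$-neighborhood, with $r$ small. Suppose that $u$ is smooth and $u-v$ is holomorphic on $Y_r$. The mean value property on coordinate balls gives
\[|v(x)|^2\le Cr^2\sup_{B(x,r)}|du|^2+Cr^{-2n}\int_{B(x,r)}|v|^2dV\qquad(x\in Y).\]
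A ball of radius $r$ meets $Y$ in a set of volume $O(r^m)$, uniformly by cocompactness. Fubini's theorem therefore yields
\begin{equation}\label{mean}
\int_Y|v|^2\le Cr^2\int_Y\sup_{B(x,r)}|du|^2+Cr^{m-2n}\int_{Y_r}|v|^2dV,
\end{equation}
with $C$ independent of $r$. Taking $u=0$ shows that restriction $\B\to L^2(Y)$ is bounded.

\section{Complex-tangential orbits}

In this section $G$ is arbitrary.

\subsection{Invariant holomorphic sections}
We equip invariant sections of $F$, and invariant $F$-valued forms, with the Hilbert norm $\|s\|^2=\int_M\chi|s|^2dV$. It dominates the $L^2$ norm on every compact subset of $\bar M$.

\begin{lemma}\label{invsolve}
Let $s_k$ be invariant sections of $F$, smooth on $\bar M$, with $\dbar s_k\to0$ weakly. Then there are invariant holomorphic sections $h_k$ on $M$ with $\|s_k-h_k\|\to0$.
\end{lemma}
\begin{proof}
On the Hilbert space $\mathcal Z$ of invariant $\dbar$-closed $(0,1)$-forms, define
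\[Tg=\int_G\cR_tSg\,dt,\qquad Ng=\int_G\cR_tS'g\,dt.\]
By properness, these integrals are locally over compact subsets of $G$. So $T$ and $N$ are compact operators with invariant values, and \eqref{hom} gives $\dbar T=1+N$. In particular $N\mathcal Z\subset\mathcal Z$.

The range of $\dbar$ on invariant sections contains $(1+N)\mathcal Z$, which is closed and of finite codimension in $\mathcal Z$. Hence that range is closed, and $\dist(s,\ker\dbar)\le C\|\dbar s\|$ on the domain of $\dbar$. Apply this to $s=s_k-T\dbar s_k$, for which $\dbar s=-N\dbar s_k$. By compactness, $T\dbar s_k$ and $N\dbar s_k$ tend to zero in norm.
\end{proof}

\begin{prop}\label{sections}
Assume {\rm(c)}. Then $d<n$, and there is a nonconstant invariant holomorphic function near $\bar M$. If $F$ has rank $m$, there are $m$ invariant holomorphic sections of $F$ near $\bar M$ that are linearly independent on a dense set.
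\end{prop}
\begin{proof}
Lemma \ref{levi} gives $d<n$ and a point $q$, stationary for $\rho$, with $0<\rho(q)<a$. We work on the strongly pseudoconvex $G$-manifold $M'=\{\rho<\rho(q)\}\supset\bar M$.

Near $qG$, take $f$ from Lemma \ref{levi}(2) and a smooth invariant orthonormal frame $e_1,\dots,e_m$ of $F$. Let $\theta$ be an invariant cut-off function, supported where these are defined and equal to $1$ near $qG$. Put $g_k=\theta e^{kf}/\|\theta e^{kf}\|$.

Since $f(q)=0$, we have $\|\theta e^{kf}\|\ge c_\eta e^{-\eta k}$ for every $\eta>0$. On the other hand, $\R f<0$ in $\bar M'$ off the orbit. So $g_k$ and $\dbar g_k$ tend to zero uniformly outside each invariant neighborhood of $qG$, and $\dbar g_k=0$ near $qG$. It follows that $g_k$ and $\dbar(g_ke_j)=e_j\dbar g_k+g_k\dbar e_j$ tend weakly to zero.

For large $k$, Lemma \ref{invsolve} provides invariant holomorphic sections $h_j$ with $\sum_j\|h_j-g_ke_j\|^2<1=\|g_k\|^2$. Then $\sum_j|h_j-g_ke_j|^2<|g_k|^2$ at some point. The $h_j$ are independent there, and hence on a dense set.

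For the trivial line bundle, the holomorphic approximants of $g_k$ tend weakly to zero while their norms tend to $1$. They cannot all be constant.
\end{proof}

\subsection{Flows of invariant vector fields}

\begin{prop}\label{flow}
Let $X_1,\dots,X_n$ be invariant holomorphic vector fields on $M$ with $\sigma=X_1\wedge\dots\wedge X_n\not\equiv0$. Then some $\psi\in\mathcal P$ is strictly plurisubharmonic on $\{\sigma\ne0\}$.
\end{prop}
\begin{proof}
Let $\Omega\subset M$ be the open set of points at which some element of $\mathcal P$ is strictly plurisubharmonic. The cone $\mathcal P$ is nonempty by Lemma \ref{patch} with $\phi=0$, so $\Omega\supset M\cap\{\rho\ge-a\}$.

Suppose that $z\in\bar\Omega$, $\rho(z)<-a$ and $\sigma(z)\ne0$. By cocompactness, for small $\tau\in\mathbb C^n$ the time-one flow $g_\tau$ of $\sum\tau_jX_j$ is an equivariant, locally biholomorphic map $\{\rho<-a/2\}\to M$. The map $\tau\mapsto g_\tau(z)$ is open at $0$. So for some small $\tau$, there is $\psi\in\mathcal P$ that is strictly plurisubharmonic at $g_\tau(z)$. Lemma \ref{patch}, applied to $\psi\circ g_\tau$, shows that $z\in\Omega$.

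Thus $\Omega\cap\{\sigma\neq0\}$ is open and closed in $\{\sigma\ne0\}$. The latter set meets each component of $M$ in a dense connected set, so it lies in $\Omega$. Finally, choose countably many $\psi_j\in\mathcal P$ whose sets of strict plurisubharmonicity cover $\Omega$. Take $\psi=\sum c_j\psi_j$, with $c_j>0$ so small that the series converges in $C^\infty(\bar M/G)$.
\end{proof}

\section{Unimodular groups}

In this section $G$ is unimodular. Our aim is to prove that (b) holds when $d>0$.

\subsection{Peak functions and the $G$-dimension}
Let $A$ be a bounded invariant operator between $L^2$ spaces of sections over $M$, or over cocompact submanifolds of $M$. Put $\|A\|_G=\|A\chi^{1/2}\|_{HS}$, where $HS$ denotes the Hilbert--Schmidt norm. Invariance and unimodularity give
\[\|A\|_G^2=\int_G\|\chi_t^{1/2}A\chi^{1/2}\|_{HS}^2\,dt=\int_G\|\chi_{t^{-1}}^{1/2}A^*\chi^{1/2}\|_{HS}^2\,dt=\|A^*\|_G^2.\]
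Hence the operators with $\|A\|_G<\infty$ form a two-sided ideal. Such an operator is compact on sections supported in a given compact set, because finitely many translates of $\{\chi>0\}$ cover that set.

If $\Pi_\cH$ is the orthogonal projection onto a closed invariant subspace $\cH$, then $\dim_G\cH=\|\Pi_\cH\|_G^2$ is the dimension used in \cite{P1,P2}. For $\cH\subset\B$ it equals $\int\chi K_\cH\,dV$, where $K_\cH=\sum|h_j|^2$ for an orthonormal basis $(h_j)$ of $\cH$.

\begin{lemma}\label{approx}
Let $\cH\subset\B$ be closed and invariant, with $\dim_G(\B\ominus\cH)<\infty$. Let $v_k\in L^2(M)$ be supported in a fixed compact subset of $\bar M$, with $v_k\to0$ weakly and $\|\dbar v_k\|\to0$. Then $\|v_k-\Pi_\cH v_k\|\to0$.
\end{lemma}
\begin{proof}
For operators $A$ localized in a fixed compact set, as $S$ and $S'$ are, put $\operatorname{Av}A=\int_G\cR_tA\cR_t^{-1}dt$. Properness and the Cauchy--Schwarz inequality give $\|\operatorname{Av}A\|\le C\|A\|$. If $A$ has finite rank, then $\|\operatorname{Av}A\|_G<\infty$, because only a compact set of $t$ contributes to $(\operatorname{Av}A)\chi^{1/2}$.

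Let $T=\operatorname{Av}S$ and $N=\operatorname{Av}S'$, for the trivial bundle. By \eqref{hom}, $\dbar Tg=g+Ng$ for every $\dbar$-closed $g\in L^2_{0,1}(M)$. Approximating $S'$ by operators of finite rank, we find an invariant $N_0$ with $\|N_0\|_G<\infty$ and $\|N-N_0\|\le1/4$.

Let $D=U|D|$ be the polar decomposition of the maximal operator $\dbar$ on $L^2(M)$. Fix $\delta>0$ with $\delta\|T\|\le1/4$, and let $Q=1_{(0,\delta]}(|D^*|)$. Every $g\in\operatorname{im}Q$ is $\dbar$-closed, so
\[\|g\|^2=\langle Tg,D^*g\rangle-\langle Ng,g\rangle\le\tfrac12\|g\|^2+\|N_0g\|\,\|g\|.\]
Thus $\|g\|\le2\|N_0g\|$ on $\operatorname{im}Q$, and $\|Q\|_G\le2\|N_0Q\|_G<\infty$. Now
\[1-\Pi_\cH=\Pi_{\B\ominus\cH}+U^*QU+1_{(\delta,\infty)}(|D|).\]
The first two terms have finite $G$-norm, so they send $v_k$ to sequences tending to zero in norm. The third, applied to $v_k$, has norm at most $\delta^{-1}\|\dbar v_k\|$.
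\end{proof}

\begin{prop}\label{peak}
Let $\cH$ be as in Lemma \ref{approx}. There is $c>0$ such that, at every point of $M\cap\{\rho>-c\}$, all $1$-jets of holomorphic functions are attained in $\cH$, and $K_\cH\ge c|\rho|^{-n-1}$.
\end{prop}
\begin{proof}
By cocompactness it suffices to consider a sequence $x_k\in M$ tending to $x\in bM$. We must show that the jets at $x_k$ are attained for large $k$, and that $\liminf r^{n+1}K_\cH(x_k)>0$, where $r=r_k=-\rho(x_k)$.

Choose coordinates $(z_1,z')$ near $x$ with $\rho_{z_1}(x)\ne0$. Let $w_1$ be the Levi polynomial of $\rho$ at $x_k$, and let $w'=z'-z'(x_k)$. On a fixed neighborhood of $x$, the $w$ are coordinates, uniformly for large $k$, and
\[c_1|w|^2\le\rho+r-2\R w_1\le C|w|^2.\]
Put $\zeta=(w_1/r,\,w'/\sqrt r)$, so that $dV\asymp r^{n+1}d\lambda(\zeta)$. The upper bound shows that a fixed ball $\{|\zeta|<c_2\}$ lies in $M$. The lower bound gives $\R(1-\zeta_1)\ge\frac12(1+c_1|w|^2/r)$ in $M$. Consequently, in $M$,
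\begin{equation}\label{low}|1-\zeta_1|\gtrsim1+|\zeta_1|+|\zeta'|^2,\qquad|1-\zeta_1|\gtrsim|w|^2/r.\end{equation}

Let $\theta$ be a fixed cut-off function, supported in this neighborhood and equal to $1$ near $x$. With $\zeta_0=1$, set
\[v_k^j=r^{-(n+1)/2}\,\theta\,\zeta_j(1-\zeta_1)^{-n-2},\qquad j=0,\dots,n.\]
By the first estimate in \eqref{low}, these functions are bounded in $L^2(M)$. By the second, they and $\dbar v_k^j$ are $O(r^{(n+1)/2})$ outside each neighborhood of $x$. They are holomorphic near $x$, so Lemma \ref{approx} applies.

It follows that the holomorphic functions $r^{(n+1)/2}\Pi_\cH v_k^j$ converge to $\zeta_j(1-\zeta_1)^{-n-2}$ in $L^2(\{|\zeta|<c_2\})$. Their $1$-jets at $\zeta=0$ therefore converge to a basis of the space of $1$-jets. Finally,
\[K_\cH(x_k)\ge|\Pi_\cH v^0_k(x_k)|^2/\|v_k^0\|^2\gtrsim r^{-n-1}.\qedhere\]
\end{proof}

\subsection{Absence of exceptional sets}
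We use the canonical principalization theorem \cite{BM,W}. For a coherent ideal sheaf $\mathcal I$ on a complex manifold, with nowhere dense zero set, it provides a proper modification $\pi:\hat M\to M$, biholomorphic off that zero set, such that $\mathcal I\cdot\mathcal O_{\hat M}$ is the ideal of a divisor with normal crossings. Over relatively compact sets, $\pi$ is a finite composition of blow-ups with smooth centers, and the construction commutes with local biholomorphisms. Thus, if $\mathcal I$ is invariant, the action of $G$ lifts to $\hat M$, where it is again free and proper.

\begin{prop}\label{noexc}
If $d>0$, then $M$ contains no nonempty cocompact analytic subset.
\end{prop}
\begin{proof}
Suppose that $A$ is such a set. Passing repeatedly to the singular locus, and then to the components of top dimension, we may assume that $A$ is a manifold. Let $\cH$ be the kernel of the restriction $\B\to L^2\mathcal O(A)$, which is bounded by \eqref{mean}. The Bergman kernel of $A$ is locally bounded on the diagonal, so $\dim_GL^2\mathcal O(A)<\infty$. Polar decomposition gives $\dim_G(\B\ominus\cH)<\infty$, and Proposition \ref{peak} applies.

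Write $K=K_\cH$, and let $\kappa:M\to\cH^*$ be the evaluation map. It is holomorphic and equivariant, and $K=\|\kappa\|^2$. The set $\{K\le1\}$ is cocompact in $M$. Also $\kappa$ is an immersion near $bM$, and hence on a dense set.

The ideal sheaf generated by $\cH$ is coherent, by the strong Noetherian property, and invariant. Principalize it, and pull $K$, $\kappa$ and $\chi$ back to $\hat M$. The resulting divisor $E$ is nonempty and cocompact. Locally $\kappa=s\kappa'$, where $s=\prod z_j^{m_j}$ defines $E$ and $\kappa'$ is holomorphic without zeros. So $[\kappa]:\hat M\to\mathbb P(\cH^*)$ is holomorphic. With $u=\log K$, the form $\omega=\ddb u$ extends smoothly to $\hat M$ and is semipositive. Since $E$ contains an orbit, $n\ge2$.

\emph{Step 1: $\omega^{n-1}$ vanishes on $E$.} The form $\omega$ is the curvature of the equivariant line bundle $\mathcal O(-E)$ with the invariant metric $|h|^2/K$. As the action is free, this bundle is pulled back from a smooth line bundle on $\hat M/G$. Comparing with a connection pulled back from the quotient, we get $\omega=\beta+d\gamma$, where $\gamma$ is an invariant $1$-form and $\beta$ is pulled back from $\hat M/G$.

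The normalization $E'$ of $E$ is smooth, and $E'/G$ has real dimension $2n-2-d<2n-2$. Therefore $\beta^{n-1}=0$ on $E'$, and there $\omega^{n-1}=d\eta$ with $\eta$ invariant. By Stokes' theorem and invariance,
\[\int_{E'}\chi\,\omega^{n-1}=-\int_G dt\int_{E'}\chi_t\,d\chi\wedge\eta=-\int_Gdt\int_{E'}\chi\,d\chi_{t^{-1}}\wedge\eta.\]
The last expression is zero, because $\int_G\chi_{t^{-1}}dt=1$ by unimodularity. Since $\omega^{n-1}$ is nonnegative and invariant, it vanishes on $E'$.

\emph{Step 2: an integrable measure.} Off $E$ we have
\[(\ddb K)^n=K^n\nu,\qquad\nu=\omega^n+n\,i\partial u\wedge\dbar u\wedge\omega^{n-1}.\]
Locally, $i\partial u\wedge\dbar u$ is bounded by a smooth form plus a multiple of $\sum_{m_j>0}|z_j|^{-2}i\,dz_j\wedge d\bar z_j$. By Step 1, $i\,dz_j\wedge d\bar z_j\wedge\omega^{n-1}=O(|z_j|)$ when $m_j>0$. Hence $\nu$ is locally integrable on $\hat M$.

\emph{Step 3: localization.} Fix $b_0\in E$. Write $\{K\le1\}=Y_0G$, where $Y_0\subset\hat M$ is a compact neighborhood of $b_0$. The unit vectors in the lines $[\kappa](y)$, $y\in Y_0$, form a compact subset of $\cH^*$. Matrix coefficients of $L^2(M)$ vanish at infinity, by properness, and they do so uniformly on compact sets of vectors. So there is a compact $G_0\subset G$ such that
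\[|\langle\kappa(yt),\kappa(b)\rangle|<\tfrac12\|\kappa(yt)\|\,\|\kappa(b)\|\qquad(y,b\in Y_0\setminus E,\ t\notin G_0).\]
Let $b\in Y_0\setminus E$ have $R=\frac12\|\kappa(b)\|\le\frac13$. If $\|\kappa(z)-\kappa(b)\|\le R$, then $R^2\le K(z)\le9R^2\le1$, and the lines $[\kappa](z)$ and $[\kappa](b)$ make an angle of at most $\pi/6$. Hence
\begin{equation}\label{ball}\{\|\kappa-\kappa(b)\|\le R\}\subset Y_0G_0\cap\{R^2\le K\le9R^2\},\end{equation}
which is a compact subset of $\hat M\setminus E$.

\emph{Step 4: Lelong's inequality.} Take such a $b$ at which $\kappa$ is an immersion, and put $v=\|\kappa-\kappa(b)\|^2$. Then $\ddb v=\ddb K$, and $\log v$ is plurisubharmonic. By \eqref{ball} and the Lelong--Jensen formula \cite[III.5]{D}, the quantity $\tau^{-n}\int_{v<\tau}(\ddb v)^n$ is nondecreasing for $0<\tau\le R^2$. As $\tau\to0$, the part of it coming from a neighborhood of $b$ tends to $(2\pi)^n$. Therefore
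\[(2\pi)^nR^{2n}\le\int_{v<R^2}K^n\nu\le(9R^2)^n\,\nu\big(Y_0G_0\cap\{0<K\le9R^2\}\big).\]
Let $b\to b_0$, so that $R\to0$. The last factor tends to zero by Step 2, which is a contradiction.
\end{proof}

\begin{corollary}\label{ab}
If $d>0$, then $K_\B$ is an invariant strictly plurisubharmonic function on $M$.
\end{corollary}
\begin{proof}
For an orthonormal basis $(h_j)$ of $\B$, we have $\ddb K_\B=\sum i\,dh_j\wedge d\bar h_j$. This form degenerates exactly on the common zero set of the forms $dh_{j_1}\wedge\dots\wedge dh_{j_n}$, which is an invariant analytic set. The set is cocompact by Proposition \ref{peak}, and hence empty by Proposition \ref{noexc}.
\end{proof}

\section{Bergman representation spaces}

From now on $G$ is again arbitrary.

\subsection{Restriction to an orbit}

\begin{prop}\label{dense}
Let $\psi\in C^\infty(\bar M)$ be invariant, plurisubharmonic, negative in $M$ and zero on $bM$. Let $P\not\equiv0$ be a bounded invariant holomorphic function on $M$, and put $M^*=\{P\ne0\}$. Assume that $\psi$ is strictly plurisubharmonic on $M^*$, and that $M^*$ has a smooth invariant volume form $\mu$ with
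\[\mu\ge c\,dV,\qquad\Ric\mu\ge-C\,\ddb\psi\]
for some constants $c,C>0$. Then there is a totally real orbit $O\subset M^*$ such that restriction $\B\to L^2(O)$ has dense range. If $P=1$, any orbit on which $\psi$ attains its minimum will do.
\end{prop}
\begin{proof}
We may assume that $|P|\le1$. For large $\lambda\ge1$, the function $\Psi=\lambda\psi-\log|P|^2$ takes a negative value. The sets $\{\Psi\le-\eta\}$, $\eta>0$, are cocompact in $M^*$, so $\Psi$ attains its minimum on an orbit $O=qG$. This orbit is totally real by Lemma \ref{levi}(1).

Choose a smooth invariant function $b$ that is positive off $O$, comparable to $\dist(\cdot,O)^2$ near $O$, and constant outside a cocompact subset of $M^*$. For small $\eta>0$, the function $\phi=\Psi-\Psi(q)+\eta b$ is positive off $O$ and satisfies
\[\ddb\phi\ge\tfrac12\ddb\psi,\qquad\phi\asymp\dist(\cdot,O)^2\text{ near }O,\qquad e^{-\phi}\gtrsim|P|^2.\]

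The function $\Phi=\phi-\log(-\psi)$ is strictly plurisubharmonic and bounded below, and its sublevel sets are cocompact in $M^*$. In the invariant K\"ahler metric $\ddb e^\Phi$ its gradient is bounded. A Cauchy sequence thus stays in a cocompact set, so this metric is complete.

Given $u\in C_c^\infty(O)$, extend it to a function $u\in C_c^\infty(M^*)$. For large integers $k$ we have $\Ric(e^{-k\phi}\mu)\ge\frac k4\ddb\psi$. By \eqref{HD}, there is $v_k$ with $\dbar v_k=\dbar u$ and
\[\int_{M^*}|v_k|^2e^{-k\phi}\mu\lesssim\frac1k\int_{\operatorname{supp}u}e^{-k\phi}\mu\lesssim k^{-1-(2n-d)/2}.\]
The function $h_k=(P/P(q))^k(u-v_k)$ is holomorphic on $M^*$ and square-integrable for $dV$. It therefore extends across $\{P=0\}$ to an element of $\B$. On $O$ it equals $u-v_k$.

Apply \eqref{mean} with $Y=O$ and $r=k^{-1/2}$. Since $k\phi$ is bounded on $O_r$ uniformly in $k$, we obtain
\[\|u-h_k\|^2_{L^2(O)}\lesssim k^{-1}+k^{(2n-d)/2}\,k^{-1-(2n-d)/2}\longrightarrow0.\qedhere\]
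\end{proof}

\subsection{Identification of the representation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Assume (c).} By Proposition \ref{sections}, $d<n$. The same proposition gives invariant holomorphic vector fields $X_1,\dots,X_n$ and an invariant holomorphic $n$-form $\alpha$, all defined near $\bar M$, such that $P=\alpha(X_1,\dots,X_n)\not\equiv0$. By cocompactness, $P$ and $\sigma=X_1\wedge\dots\wedge X_n$ are bounded on $M$. On $\{P\ne0\}$, the volume form $\mu=|\sigma|^{-2}dV$ satisfies $\mu\ge c\,dV$ and $\Ric\mu=0$. Take $\psi$ from Proposition \ref{flow}. Then Proposition \ref{dense} yields an orbit $O$ for which the restriction map $\operatorname{res}_O$ has dense range. Hence
\[\mathcal L:=\B\ominus\ker\operatorname{res}_O\cong L^2(O)\cong L^2(G).\]

Proposition \ref{sections} also gives a nonconstant bounded invariant holomorphic function $W$. Subtracting a constant, we may assume that $W=0$ on $O$. Multiplication by $W$ is an injective intertwining operator on $\B$, with range in $\ker\operatorname{res}_O$. Its polar part is an intertwining isometry $V$ with $V\B\perp\mathcal L$. The spaces $V^j\mathcal L$, $j\ge0$, are thus mutually orthogonal copies of $L^2(G)$. By the Schr\"oder--Bernstein theorem, $\B\cong L^2(G)\otimes\ell^2$.

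\emph{Assume (b).} By Lemma \ref{patch}, some $\psi\in\mathcal P$ is strictly plurisubharmonic on all of $\bar M$. By cocompactness, Proposition \ref{dense} applies with $P=1$ and $\mu=dV$. The orbit $O$ is totally real, so $d\le n$.

If $d=n$, then $O$ is a uniqueness set for holomorphic functions, since it is totally real of maximal dimension and meets every component of $M$. Thus $\operatorname{res}_O$ is injective with dense range, and $\B\cong L^2(G)$.

If $d<n$, consider the stationary points of $\psi$ in $\bar M$. They form a closed invariant set, which contains the minimum points of $\psi$. So $\psi$ attains a maximum on this set. By Lemma \ref{levi}(3), this cannot happen in $M$. Hence there is a stationary point in $bM$, near which $\psi$ is a multiple of $\rho$. Thus (c) holds, and we are in the first case.

\emph{Assume (a).} If $d=0$, then (c) holds trivially. If $d>0$, then (b) holds by Corollary \ref{ab}.
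\end{proof}

\begin{proof}[Proof of Corollary \ref{tubes}]
Apply Proposition \ref{dense} with $\psi=\varphi-\epsilon$, $P=1$, $\mu=dV$ and $O=G$. Injectivity follows as in the case $d=n$ above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unim}]
By Proposition \ref{peak}, $\dim_G\B=\int\chi K_\B\,dV=\infty$. The proof of the theorem shows that (c) holds when $d<n$. Conversely, (c) forces $d<n$ by Lemma \ref{levi}(1).
\end{proof}

\begin{rem}
Suppose that $G$ is a closed real form of a complex Lie group $G^{\mathbb C}$. Then \emph{every} strongly pseudoconvex $G$-manifold $M\subset G^{\mathbb C}$ has $L^2\mathcal O(M)\cong L^2(G)$, whether or not it contains $G$. Indeed, the right-invariant holomorphic vector fields span the tangent space everywhere, so Proposition \ref{flow} gives (b).
\end{rem}

\section{The Heisenberg group and two affine groups}\label{examples}

The paper \cite{DP1} closes by asking which representation occurs for the tube
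\[\{(\I z_1)^2+(\I z_2)^2+(\I z_3-\R z_2\,\I z_1)^2<\epsilon\}\subset\mathbb H_3(\mathbb C)\]
around the Heisenberg group $\mathbb H_3(\mathbb R)$, with $\epsilon$ small. By Corollary \ref{tubes}, it is the regular representation. It is therefore the direct integral of the Schr\"odinger representations $\pi_\lambda$, each with infinite multiplicity, against the Plancherel measure $|\lambda|\,d\lambda$.

We finish with two examples in which (a), (b) and (c) all fail. In both, $\widetilde M=\{(z,w)\in\mathbb C^2:v>0\}$, where $v=\I w$, and the invariant volume form is $v^{-3}d\lambda$.

The first is the example of \cite{GHS}, written as a tube domain. Let $G$ be the group of maps $(z,w)\mapsto(sz+b,s^2w+c)$, with $s>0$ and $b,c\in\mathbb R$. Let $M=\{v>y^2\}$, where $y=\I z$. The function $y/\sqrt v$ identifies $\bar M/G$ with $[-1,1]$. The Fourier transform of $h\in L^2\mathcal O(M)$ in the real directions has the form $g(\xi,\eta)e^{-\xi y-\eta v}$, so
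\[\|h\|^2=C\int|g(\xi,\eta)|^2\int_{v>y^2}e^{-2\xi y-2\eta v}\,\frac{dy\,dv}{v^3}\;d\xi\,d\eta.\]
The inner integral diverges like $\int_0^1v^{-5/2}dv$. Hence $L^2\mathcal O(M)=\{0\}$. Here $d=3>n$.

For the second, let $G$ be the group of maps $(z,w)\mapsto(sz,s^2w+c)$, and let $M=\{v>|z|^2\}$. Now $\bar M/G$ is a closed disc and $d=n=2$. The Bergman space is nonzero, since it contains $z^2(w+i)^{-2}$. However, $\int_{|z|^2}^\infty e^{-2\eta v}v^{-3}dv$ diverges for $\eta<0$, so the translations in $w$ have spectrum in $[0,\infty)$. In the regular representation their spectrum is all of $\mathbb R$. Thus $\cR$ does not contain the regular representation.

These examples suggest a question that we have not settled. For nonunimodular $G$, is condition (b) necessary for $L^2\mathcal O(M)$ to contain the regular representation?

\end{document}
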